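\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\av}[1]{\left[#1\right]_w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Gascheau--Routh criterion for the three-body problem\\ in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the masses for which the full three-body problem on a surface of constant curvature has a linearly stable relative equilibrium. In the plane the answer is the Gascheau--Routh inequality $27(m_1m_2+m_2m_3+m_3m_1)<(m_1+m_2+m_3)^2$. We prove that on the sphere there is no restriction: linearly stable relative equilibria exist for all positive masses. On the hyperbolic plane the same inequality is necessary and sufficient, and when it fails every relative equilibrium, of any size, is unstable. We also show that, for all masses and every angular velocity, the hyperbolic problem has exactly five rotating relative equilibria, three collinear and two triangular. All proofs are analytical.
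\end{abstract}

\tableofcontents

\section{Introduction}

This paper takes up the question that motivates the recent work of Ayala, Barrera-Anzaldo and Garc\'ia-Naranjo \cite{ABG}: when does the full three-body problem on a surface of constant curvature $\kappa$ have stable relative equilibria (RE)? For $\kappa=0$, with the center of mass fixed, the answer is classical. There are five RE for each angular velocity. Euler's three are unstable, and Lagrange's two are linearly stable if and only if
\begin{equation}\label{eq:routh}
27(m_1m_2+m_2m_3+m_3m_1)<(m_1+m_2+m_3)^2,
\end{equation}
as found by Gascheau \cite{Ga} and Routh \cite{Ro}. In particular, one body must carry more than $96\%$ of the total mass.

For $\kappa\neq0$, much of what is known concerns the restricted problem \cite{Ki,MS17,ABG}. Computer-assisted proofs in \cite{ABG} show that positive curvature enlarges the range of mass ratios for which $\mathrm L_4$ and $\mathrm L_5$ are stable, and numerical evidence is given there that negative curvature reduces it. For the full problem on the sphere, Mart\'inez and Sim\'o \cite{MS13} found stable equilateral RE of three equal masses. Diacu, S\'anchez-Cerritos and Zhu \cite{DSCZ} proved that the RE lying on the equator are linearly stable when they rotate fast enough. These exist only when the numbers $m_i^{-1/2}$ satisfy the strict triangle inequalities. The stability of some collinear RE is studied in \cite{PS}. For arbitrary masses, the results that we know of concern existence and Morse indices \cite{BGPR,DSZ,FP,Zhu}.

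\subsection{Contributions}

Our main contribution settles the existence of stable RE for all masses and both signs of the curvature. Stability is understood modulo the symmetries and is defined in Sec.~\ref{ss:stab}.

\begin{theorem}\label{thm:main}
Let $m_1,m_2,m_3>0$.
\begin{enumerate}
\item[(i)] If $\kappa>0$, the three-body problem has linearly stable RE.
\item[(ii)] If $\kappa<0$, it has linearly stable RE if and only if \eqref{eq:routh} holds. If \eqref{eq:routh} fails, every RE is unstable.
\end{enumerate}
\end{theorem}

Unless all three masses are equal, the stable solutions in (i) consist of a tight binary near a pole and a third body near the equator, on the side of the heavier member of the binary. They are the analogues of the point $\mathrm E_3$ of \cite{ABG}, which is \emph{unstable} in the restricted problem (see Remark~\ref{rmk:exchange}). Item (ii) is not perturbative, since it covers configurations of every size. The estimates behind it also prove that negative curvature never stabilizes $\mathrm L_4$ and $\mathrm L_5$ (Corollary~\ref{cor:restricted}).

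A second contribution is the hyperbolic version of the theorems of Euler and Lagrange.

\begin{theorem}\label{thm:five}
Let $\kappa<0$. Fix positive masses, a center of rotation and a nonzero angular velocity. Up to rotations about the center, there are exactly five RE. Three are collinear. The other two are mirror-image triangles, and they are nondegenerate local maxima of the augmented potential modulo rotations.
\end{theorem}

The new part is the statement about triangles. At fixed moment of inertia, the collinear configurations were counted in \cite{DSZ}, and Zhu \cite{Zhu} obtained the lower bound five under a nondegeneracy assumption.

A third contribution is a comparison principle. The linearization at a hyperbolic triangle is described by a pencil of Hermitian forms. For frequencies up to the angular velocity, this pencil dominates that of a \emph{planar} problem, whose configuration is the image of the triangle in the Klein disk (Proposition~\ref{prop:compare}). The planar problem is the charged one studied in \cite{AP,ZL}. We combine the comparison with two exact identities for power sums of the frequencies. Power sums were used as an instability test in the planar $N$-body problem by Roberts \cite{Rob}.

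\subsection{The parameter region}

We rescale lengths so that $\kappa=\pm1$, and time so that the angular velocity is $1$. The remaining parameters are the masses and the gravitational constant,
\[
(m_1,m_2,m_3,G)\in(0,\infty)^4 .
\]
Here $G$ stands for $G_0|\kappa|^{3/2}/\omega^2$, where $G_0$ and $\omega$ are the original gravitational constant and angular velocity. For a given curvature, every $G>0$ is therefore attained, and small $G$ means fast rotation. We write $M=m_1+m_2+m_3$.

\subsection{Organization of the paper}

Sec.~\ref{sec:pre} fixes the model and the notion of stability, and Sec.~\ref{sec:general} gives the conditions for RE. Collinear and triangular RE are found in Secs.~\ref{sec:col} and \ref{sec:tri}, which prove Theorem~\ref{thm:five}. Their stability is treated in Secs.~\ref{sec:stabcol} and \ref{sec:stabtri}, which prove Theorem~\ref{thm:main}. Sec.~\ref{sec:future} lists open questions. The longer computations are collected in the appendix.

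\section{Preliminaries}\label{sec:pre}

\subsection{The three-body problem in spaces of constant curvature}

For $\kappa=\pm1$, equip $\R^3$ with $\langle a,b\rangle=a_1b_1+a_2b_2+\kappa a_3b_3$. The bodies $q_i=(x_i,y_i,z_i)$ move on the surface $\langle q,q\rangle=\kappa$, with $z>0$ if $\kappa=-1$. Put
\[
c_{ij}=\kappa\langle q_i,q_j\rangle,\qquad s_{ij}=|1-c_{ij}^2|^{1/2}.
\]
These are the circular or hyperbolic cosine and sine of the mutual distances. Configurations with some $s_{ij}=0$ are excluded. The Lagrangian is
\[
\frac12\sum_i m_i\langle\dot q_i,\dot q_i\rangle+GU,\qquad U=\sum_{i<j}m_im_j\frac{c_{ij}}{s_{ij}}.
\]
A RE is a solution $e^{t\Omega}q$, where $\Omega$ is an infinitesimal isometry. In the frame moving with $e^{t\Omega}$ the equations of motion are
\begin{equation}\label{eq:motion}
\ddot q_i+2\Omega\dot q_i+\Omega^2q_i=G\sum_{j\ne i}\frac{m_jq_j}{s_{ij}^3}-a_iq_i,
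\end{equation}
where the $a_i$ are Lagrange multipliers. The RE are the critical points of the augmented potential $\mathcal V=-\frac12\sum m_i\langle\Omega q_i,\Omega q_i\rangle-GU$. We call a RE \textbf{\textit{rotating}} if $\Omega(x,y,z)=(-y,x,0)$. For $\kappa=-1$, we call it \textbf{\textit{hyperbolic}} if $\Omega(x,y,z)=(0,z,y)$. Set $\varpi=1$ in the first case and $\varpi=-1$ in the second. A RE is \textbf{\textit{collinear}} if the bodies lie on a geodesic, and \textbf{\textit{triangular}} otherwise.

\subsection{Linear stability}\label{ss:stab}

Linearize \eqref{eq:motion} at a RE and project onto the tangent planes. This gives
\begin{equation}\label{eq:lin}
\ddot\xi+2\Gamma\dot\xi+H\xi=0,
\end{equation}
where $(\Gamma\xi)_i$ is the tangential part of $\Omega\xi_i$. With respect to the kinetic metric $\sum m_i\langle\xi_i,\xi_i\rangle$, the operator $\Gamma$ is skew, and $H$ represents the Hessian of $\mathcal V$:
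\begin{equation}\label{eq:H}
H[\xi]=\sum_im_i\langle\xi_i,\Omega^2\xi_i\rangle+\sum_{i,j}\sqrt{m_im_j}\,A_{ij}\langle\xi_i,\xi_j\rangle-3G\sum_{i<j}\frac{m_im_jc_{ij}}{s_{ij}^5}\big(\langle\xi_i,q_j\rangle+\langle q_i,\xi_j\rangle\big)^2 .
\end{equation}
Here $A$ is the symmetric matrix with $A_{ii}=a_i$ and $A_{ij}=-G\sqrt{m_im_j}/s_{ij}^3$ for $i\neq j$. It is the analogue of the Wintner--Conley matrix of the planar problem.

A rotating or hyperbolic RE has nonzero momentum, since its pairing with $\Omega$ is twice the kinetic energy. The isotropy group of the momentum is then one-dimensional and generated by $\Omega$. Fixing the momentum and dividing by this group gives the reduced system, of dimension $8$. The first step removes the eigenvalues $0,\pm\sqrt{-\varpi}$ of the coadjoint action of $\Omega$, and the second removes another $0$. Hence
\begin{equation}\label{eq:P}
\det(\lambda^2+2\lambda\Gamma+H)=r(r-\varpi)P(r),\qquad r=-\lambda^2,
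\end{equation}
where $P$ is a real monic quartic and $P(-\lambda^2)$ is the characteristic polynomial of the reduced linearization.

The RE is \textbf{\textit{spectrally stable}} if all roots of $P$ lie in $[0,\infty)$. Otherwise the reduced linearization has an eigenvalue with positive real part, and the RE is \textbf{\textit{unstable}}. It is \textbf{\textit{linearly stable}} if it is spectrally stable and the reduced linearization is diagonalizable. This holds, in particular, if $P$ has four distinct positive roots.

\section{General conditions for existence and stability}\label{sec:general}

\subsection{Conditions for existence}

Let $Q$ be the matrix with columns $\sqrt{m_i}\,q_i$. Its rank is $2$ for collinear configurations and $3$ for triangular ones. By \eqref{eq:motion}, the condition for a RE is
\begin{equation}\label{eq:QA}
\Omega^2Q=-QA.
\end{equation}

\begin{proposition}\label{prop:rot}
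Consider a rotating RE with $h:=(\sum m_iz_i^2)^{1/2}\ne0$, and let $\mathbf u=(\sqrt{m_i}\,z_i/h)_i$.
\begin{enumerate}
\item[(i)] If it is triangular, then $A=I-\mathbf u\mathbf u^T$, and
\begin{equation}\label{eq:tri}
z_iz_js_{ij}^3=Gh^2\quad(i\neq j),\qquad \sum_im_iz_i(x_i,y_i)=0.
\end{equation}
Conversely, every solution of \eqref{eq:tri} is a rotating RE.
\item[(ii)] If it is collinear, then after a rotation all $y_i$ vanish. Moreover, $A=I-\mathbf u\mathbf u^T+\alpha\,\mathbf n\mathbf n^T$ for some $\alpha\in\R$, where $\mathbf n$ is a unit vector in $\ker Q$. Thus
\begin{equation}\label{eq:alpha}
\frac{G}{s_{ij}^3}=\frac{z_iz_j}{h^2}-\alpha\frac{\mathbf n_i\mathbf n_j}{\sqrt{m_im_j}}\qquad(i\ne j).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:QA}, the first two rows of $Q$ lie in $\ker(A-I)$, and the third row $h\mathbf u^T$ lies in $\ker A$. So the first two rows are orthogonal to $\mathbf u$. They span a plane in case (i) and a line in case (ii). This gives the form of $A$, and its off-diagonal entries give the remaining equations. If \eqref{eq:tri} holds, then $I-\mathbf u\mathbf u^T$ has the required off-diagonal entries and satisfies \eqref{eq:QA}.
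\end{proof}

On the sphere, conditions equivalent to \eqref{eq:tri} appear in \cite{FP}. The next statement is also known \cite{DPS,DSZ}, and we include its short proof.

\begin{proposition}\label{prop:types}
Let $\kappa=-1$. Up to isometries and rescaling of time, every RE is either rotating, or hyperbolic with all $y_i=0$. In the second case $-1$ is the smallest eigenvalue of $A$, and it is simple.
\end{proposition}

\begin{proof}
Up to conjugation and scaling, $\Omega$ is one of the two generators above, or $\Omega^3=0$. The off-diagonal entries of $A$ are negative. By the Perron--Frobenius theorem, an eigenvalue of $A$ with a positive eigenvector is the smallest one and is simple. The third row of $Q$ is positive.

If $\Omega^3=0$, then $QA^2=0$, so $QA=0$. All rows of $Q$ are then proportional, which is impossible. In the hyperbolic case the last two rows lie in $\ker(A+I)$, so $y_i/z_i$ does not depend on $i$. Applying a suitable $e^{t\Omega}$ makes it zero.
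\end{proof}

\subsection{The linearization at a collinear RE}

Suppose that all $y_i=0$. Write $\sqrt{m_i}\,\xi_i=X_i(z_i,0,-\kappa x_i)+Y_i(0,1,0)$. In the orthonormal coordinates $(X,Y)\in\R^3\times\R^3$,
\begin{equation}\label{eq:blocks}
\Gamma=\begin{pmatrix}0&-Z\\ Z&0\end{pmatrix},\qquad H=\begin{pmatrix}H_\parallel&0\\0&H_\perp\end{pmatrix},
\end{equation}
where $Z=\diag(z_i)$ for a rotating RE and $Z=\diag(x_i)$ for a hyperbolic one. Formula \eqref{eq:H} gives $H_\perp$, and differentiating $\mathcal V$ twice along the geodesic gives $H_\parallel$:
\begin{equation}\label{eq:Hcol}
\begin{gathered}
H_\perp=A-\varpi I,\qquad H_\parallel=-\diag(2z_i^2-1)-2L,\\
L[X]=G\sum_{i<j}\frac{m_im_jc_{ij}}{s_{ij}^3}\Big(\frac{X_i}{\sqrt{m_i}}-\frac{X_j}{\sqrt{m_j}}\Big)^2 .
\end{gathered}
\end{equation}

\section{Existence of collinear RE}\label{sec:col}

By the reflection symmetry $y\mapsto-y$, every critical point of the restriction of $\mathcal V$ to the geodesic $y=0$ is a RE.

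\paragraph{Case $\kappa<0$.} Put $q_i=(\sinh\theta_i,0,\cosh\theta_i)$. On each of the six regions of $\R^3$ given by an ordering of the $\theta_i$, the function
\[
\mathcal V=-\frac12\sum_im_i\sinh^2\theta_i-G\sum_{i<j}m_im_j\coth|\theta_i-\theta_j|
\]
is strictly concave. It tends to $-\infty$ at the boundary and at infinity, so it has exactly one critical point. The rotation by $\pi$ reverses the ordering. Together with Proposition~\ref{prop:rot}(ii), this gives the following version of the count in \cite{DSZ}.

\begin{proposition}\label{prop:euler}
For $\kappa=-1$ and all parameter values there are exactly three collinear rotating RE, up to rotation.
\end{proposition}

\paragraph{Case $\kappa>0$.} Here we need only one family. Put $q_i=(\sin\theta_i,0,\cos\theta_i)$, choose the unit of mass so that $m_1+m_2=1$, and write $G=\varepsilon^3$.

\begin{proposition}\label{prop:family}
Let $\kappa=1$ and fix the masses. For all small $\varepsilon>0$ there is a collinear rotating RE with
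\begin{equation}\label{eq:family}
\theta_1=-m_2\varepsilon+O(\varepsilon^3),\qquad\theta_2=m_1\varepsilon+O(\varepsilon^3),\qquad\theta_3=\frac\pi2-\varepsilon^3+O(\varepsilon^5).
\end{equation}
\end{proposition}

\begin{proof}
For $\theta_1<\theta_2<\theta_3<\theta_1+\pi$ the equations are
\[
\sin\theta_i\cos\theta_i+\varepsilon^3\sum_{j\neq i}\operatorname{sign}(j-i)\frac{m_j}{\sin^2(\theta_j-\theta_i)}=0,\qquad i=1,2,3.
\]
Substitute $\theta=(\varepsilon b_1,\varepsilon b_2,\frac\pi2-\varepsilon^3b_3)$ and divide the equations by $\varepsilon$, $\varepsilon$ and $\varepsilon^3$. The resulting system is analytic in $(b,\varepsilon^2)$. At $\varepsilon=0$ it reads
\[
b_1+\frac{m_2}{(b_2-b_1)^2}=0,\qquad b_2-\frac{m_1}{(b_2-b_1)^2}=0,\qquad b_3-1=0.
\]
At the solution $b=(-m_2,m_1,1)$ the Jacobian determinant is $3$, so the implicit function theorem applies.
\end{proof}

\section{Classification of triangular RE for negative curvature}\label{sec:tri}

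\subsection{Analysis setup}\label{ss:setup}

Let $\kappa=-1$ and consider a triangular RE, which is rotating by Proposition~\ref{prop:types}. Define
\[
p_i=\frac{(x_i,y_i)}{z_i}\in\R^2,\qquad w_i=\frac{m_iz_i^2}{h^2},\qquad \av{f}=\sum_iw_if_i .
\]
The $p_i$ are the positions of the bodies in the Klein disk, and $z_i^{-2}=1-|p_i|^2$. The weights $w_i$ add up to $1$, and $\av p=0$ by \eqref{eq:tri}.

From now on $\{i,j,k\}=\{1,2,3\}$, and $\sum_k$ has one term for each side of the Euclidean triangle $p_1p_2p_3$. We often use the identity
\begin{equation}\label{eq:cov}
\av{fg}-\av f\av g=\sum_kw_iw_j(f_i-f_j)(g_i-g_j).
\end{equation}
Let $\ell_k=|p_i-p_j|$, let $\varphi_k$ be the Euclidean angle at $p_k$, and let $\Ar=\ell_i\ell_j\sin\varphi_k$ be twice the area. The origin lies at distance $n_k=w_k\Ar/\ell_k$ from the side $p_ip_j$. The foot of the perpendicular divides this side into segments of signed lengths $t_{ij}$ and $t_{ji}$. Since $p_i=w_j(p_i-p_j)+w_k(p_i-p_k)$,
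\begin{equation}\label{eq:t}
t_{ij}=\frac{p_i\cdot(p_i-p_j)}{\ell_k}=w_j\ell_k+w_k\ell_j\cos\varphi_i .
\end{equation}
We set
\[
\rho_k=t_{ij}t_{ji},\qquad\tau_k=\frac{\rho_k}{1-n_k^2},\qquad T_k=w_iw_j\ell_k^2,\qquad T=\sum_kT_k=\av{|p|^2}.
\]
Then $|p_i|^2=n_k^2+t_{ij}^2<1$, so $\tau_k<1$. Also $p_i\cdot p_j=n_k^2-\rho_k$. Writing $c_k=c_{ij}$ and $s_k=s_{ij}$, we obtain
\begin{equation}\label{eq:cs}
c_k=z_iz_j(1-p_i\cdot p_j)=z_iz_j(1-n_k^2)(1+\tau_k),\qquad s_k^2=z_i^2z_j^2\ell_k^2(1-n_k^2).
\end{equation}
In all estimates we label the bodies so that $z_1\le z_2\le z_3$.

\begin{lemma}\label{lem:shape}
We have $w_1\ge w_2\ge w_3$, $\ell_1\le\ell_2\le\ell_3$ and $s_1\le s_2\le s_3$. If $z_i<z_j$, then $m_i>m_j$. The triangle $p_1p_2p_3$ is acute, and $\tau_k>T_k$ for every $k$. Finally,
\begin{equation}\label{eq:size}
GMz_3^{-2}\le s_k^3\le GMz_3^2,\qquad z_3^2\le1+s_3^2 .
\end{equation}
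\end{lemma}

The proof is in Sec.~\ref{app:shape}.

\subsection{Comparison with a planar problem}

For real $\nu$, let $F_\nu$ be the Hermitian form of the operator $\nu^2-2\mathrm i\nu\Gamma-H$. By \eqref{eq:P}, in any fixed basis
\begin{equation}\label{eq:detF}
\det F_\nu=C\,r(r-1)P(r),\qquad r=\nu^2,\quad C>0.
\end{equation}
We parametrize complexified tangent vectors by $v=(v_1,v_2,v_3)\in(\C^2)^3$, with the dot product extended bilinearly, and define $\zeta_i$ and $\eta_k$ by
\[
\xi_i=\frac{z_i}{h}(v_i,\zeta_i),\qquad\zeta_i=p_i\cdot v_i,\qquad\eta_k=\frac{(p_i-p_j)\cdot(v_i-v_j)}{\ell_k^2}.
\]
Thus $\eta_k$ is the relative elongation of the $k$-th side. Let $J$ be the rotation of $\R^2$ by $\pi/2$.

\begin{proposition}\label{prop:compare}
We have
\begin{equation}\label{eq:split}
F_\nu[v]=F^0_\nu[v]+(1-\nu^2)\av{|\zeta|^2}+E[v],
\end{equation}
where
\begin{align*}
F_\nu^0[v]&=\nu^2\av{|v|^2}-2\mathrm i\nu\av{\bar v\cdot Jv}+\big|\av v\big|^2+3\sum_kT_k|\eta_k|^2,\\
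E[v]&=3\sum_kT_k\tau_k|\eta_k|^2-\Big|\sum_kT_k\eta_k\Big|^2 .
\end{align*}
Moreover, $E[v]\geq0$, with equality only if all $\eta_k$ vanish. In particular, $F_\nu\ge F_\nu^0$ for $0\le\nu\le1$.
\end{proposition}

\begin{proof}
The kinetic metric is $\av{|v|^2-|\zeta|^2}$, and the form of $\Gamma$ is $\av{\bar v\cdot Jv}$. The first term of \eqref{eq:H} is $-\av{|v|^2}$. Since $A=I-\mathbf u\mathbf u^T$, the second is $\av{|v|^2-|\zeta|^2}-|\av v|^2+|\av\zeta|^2$. For the third, we use
\[
\langle\xi_i,q_j\rangle+\langle q_i,\xi_j\rangle=-\frac{z_iz_j}{h}\ell_k^2\eta_k,\qquad \frac{Gm_im_j}{s_k^3}=\frac{w_iw_jh^2}{z_iz_j},
\]
together with \eqref{eq:cs}. The result is
\begin{equation}\label{eq:Hv}
-H[v]=\big|\av v\big|^2+\av{|\zeta|^2}-\big|\av\zeta\big|^2+3\sum_kT_k(1+\tau_k)|\eta_k|^2 .
\end{equation}
By \eqref{eq:cov}, $\av\zeta=\sum T_k\eta_k$, which proves \eqref{eq:split}. The claim about $E$ follows from $|\sum T_k\eta_k|^2\le3\sum T_k^2|\eta_k|^2$ and $T_k<\tau_k$.
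\end{proof}

The pencil $F_\nu^0$ is governed by the number
\begin{equation}\label{eq:beta}
\beta=9\sum_kw_iw_j\sin^2\varphi_k>0,
\end{equation}
which is, up to a factor $4$, the mass parameter of \cite{AP,ZL}. We need the following form of this known fact, proved in Sec.~\ref{app:flat}.

\begin{lemma}\label{lem:flat}
There are coordinates $(U_0,V_0,U_1,V_1,U_2,V_2)$, orthonormal for $\av{|v|^2}$ and independent of $\nu$, in which
\[
F_\nu^0=\begin{pmatrix}(\nu+1)^2&0\\0&(\nu-1)^2\end{pmatrix}\oplus B_\nu(1)\oplus B_\nu(\chi),\qquad
B_\nu(\chi)=\begin{pmatrix}\nu^2+2\nu+\frac32&\frac32\bar\chi\\[2pt] \frac32\chi&\nu^2-2\nu+\frac32\end{pmatrix},
\]
for some $\chi\in\C$. With $r=\nu^2$, one has $\det B_\nu(1)=r^2-r$ and $\det B_\nu(\chi)=r^2-r+\beta$. The first block consists of the translations $v_1=v_2=v_3$. On the second block, $\eta_k=(U_1+V_1)/\sqrt{2T}$. The unit vector $v^*$ of the $V_0$-axis satisfies
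\begin{equation}\label{eq:vstar}
F_\nu[v^*]=(\nu-1)^2+\tfrac12(1-\nu^2)T .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:five}}

By Lemma~\ref{lem:flat}, $F_0^0$ is positive semidefinite with a one-dimensional kernel. We have $-H=F_0\ge F_0^0$, and the infinitesimal rotation lies in $\ker H$. Hence every triangular RE is a nondegenerate local maximum of $\mathcal V$ modulo rotations.

Let $\mathcal R$ be the set of pairs formed by a point of $(0,\infty)^4$ and a triangular RE for those parameters, modulo rotations. By the implicit function theorem, the projection $\mathcal R\to(0,\infty)^4$ is a local homeomorphism.

The projection is also proper. Indeed, \eqref{eq:size} gives $s_3^3\le GM(1+s_3^2)$. Over a compact set of parameters this bounds $s_3$ and $z_3$ from above, and then \eqref{eq:size} bounds every $s_k$ from below. So any sequence of these RE has a subsequence converging to a collision-free RE. The limit is not collinear, because the angles of its Klein triangle are at most $\pi/2$.

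The number of points in a fiber is therefore finite and constant. For equal masses, Lemma~\ref{lem:shape} shows that the $z_i$ are equal. Then \eqref{eq:tri} describes exactly the equilateral triangles centered at the origin with $s_k^3=GM$. Modulo rotations there are two, one for each orientation. So every fiber has two points, and they are exchanged by a reflection. Proposition~\ref{prop:euler} completes the proof. \qed

\section{Stability of collinear RE}\label{sec:stabcol}

\subsection{Negative curvature}

\begin{proposition}\label{prop:colunstable}
For $\kappa=-1$, every collinear RE is unstable.
\end{proposition}

\begin{proof}
Let $d$ be the number of positive eigenvalues of $H_\perp$. For a hyperbolic RE, $d=2$ by Proposition~\ref{prop:types}.

For a rotating RE the eigenvalues of $H_\perp$ are $-1$, $0$ and $\alpha$. We claim that $\alpha>0$, so that $d=1$. This is the three-body case of the index computation in \cite{Zhu}, and it can be seen directly. Let body $2$ be the middle one, so that $\mathbf n$ has signs $\pm(+,-,+)$. If $\alpha\le0$, then \eqref{eq:alpha} gives
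\[
z_1z_3s_{13}^3\le Gh^2\le\min\{z_1z_2s_{12}^3,\;z_2z_3s_{23}^3\}.
\]
Since $s_{13}$ exceeds $s_{12}$ and $s_{23}$, we get $z_2>\max\{z_1,z_3\}$. This contradicts the convexity of $\cosh$.

Up to sign, the determinant in \eqref{eq:P} is that of the symmetric matrix
\[
\begin{pmatrix}\lambda^2+H_\parallel&-2\lambda Z\\-2\lambda Z&-\lambda^2-H_\perp\end{pmatrix}.
\]
By \eqref{eq:Hcol}, $H_\parallel$ is negative definite. So this matrix has at least $3+d$ negative eigenvalues for small $\lambda>0$, and exactly $3$ for large $\lambda$. Its determinant therefore has at least $d$ positive zeros, counted with multiplicity. The factor $r(r-\varpi)$ accounts for none of them if $\varpi=1$, and for one if $\varpi=-1$. In both cases $P$ has a negative root.
\end{proof}

\subsection{Positive curvature}

\begin{theorem}\label{thm:sphere}
Fix $m_1\ne m_2$ with $m_1+m_2=1$, and fix any $m_3>0$. For the RE of Proposition~\ref{prop:family} with small $\varepsilon$, the four roots of $P$ are real and equal to
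\[
6m_3(m_2-m_1)\varepsilon^4+o(\varepsilon^4),\qquad 1+o(\varepsilon^2),\qquad1\pm2m_1m_2\varepsilon^2+o(\varepsilon^2).
\]
Hence, for small $\varepsilon$, this RE is linearly stable if $m_2>m_1$ and unstable if $m_2<m_1$.
\end{theorem}

The difficulty is that three roots merge at $1$ as $\varepsilon\to0$. The proof, given in Sec.~\ref{app:sphere}, separates them with the help of an exact identity that comes from tilting the axis of rotation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If the masses are not all equal, label them so that $m_1<m_2$ and apply Theorem~\ref{thm:sphere}.

If they all equal $m$, place them on the equator at mutual distances $2\pi/3$. This is a rotating RE for every $G$, and its stability for small $G$ is due to \cite{DSCZ}. In our notation, $\Gamma=0$. With $g=8Gm/\sqrt3$, the eigenvalues of $H$ are $0,g,g$ in the longitudes and $1,1,1-g$ in the latitudes. For $g<1$ the roots of $P$ are thus positive. The nonzero eigenvalues of \eqref{eq:lin} are semisimple because $H$ is symmetric, so the reduced linearization is diagonalizable.
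\end{proof}

\begin{remark}\label{rmk:exchange}
For $m_3=0$, the configurations \eqref{eq:family} are the points $\mathrm E_2$ (if $m_2<m_1$) and $\mathrm E_3$ (if $m_2>m_1$) of \cite{ABG}. It is proved there, for small curvature and mass ratio, that $\mathrm E_2$ is Lyapunov stable and $\mathrm E_3$ is unstable. For fixed $m_3>0$ and small $\varepsilon$, Theorem~\ref{thm:sphere} reverses these roles at the linear level. Thus the limits $m_3\to0$ and $\varepsilon\to0$ do not commute.
\end{remark}

\section{Stability of triangular RE for negative curvature}\label{sec:stabtri}

We keep the notation of Sec.~\ref{sec:tri}. Put
\[
\beta_0=\frac{27(m_1m_2+m_2m_3+m_3m_1)}{4M^2},
\]
so that \eqref{eq:routh} reads $\beta_0<1/4$. The necessity of \eqref{eq:routh} follows from the next two statements.

\begin{theorem}\label{thm:beta}
Let $\kappa=-1$. A triangular RE with $\beta>1/4$ is unstable.
\end{theorem}

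\begin{lemma}\label{lem:masses}
If $\beta\le1/4$, then $\beta_0<\beta$.
\end{lemma}

The lemma is proved in Sec.~\ref{app:masses}. We now prove the theorem.

\subsection{Restrictions on the frequencies}

\begin{lemma}\label{lem:P1}
Every triangular RE satisfies $P(1)<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, $F_1^0$ is positive semidefinite. Its kernel is spanned by $v^*$ and the vector $(U_1,V_1)=(1,-3)$. The $\eta_k$ vanish on the first vector and not on the second. Hence $F_1=F_1^0+E$ is positive semidefinite with kernel $\C v^*$. It follows that $\frac{d}{d\nu}\det F_\nu$ at $\nu=1$ is a positive multiple of $\frac{d}{d\nu}F_\nu[v^*]\big|_{\nu=1}=-T$. Now use \eqref{eq:detF}.
\end{proof}

Define $\gamma_k=3(1+\tau_k)/\ell_k^2$ and $S_k=w_iw_js_k^2$, and set
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta_k=z_k^2w_iw_j\Ar^2(\gamma_i\gamma_j+w_i\gamma_i+w_j\gamma_j),\\
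\Theta=\sum_k(\Delta_k-4S_k\tau_k),\qquad R=\av{z^2|p|^2}=\av{z^2}-1 .
\end{gathered}
\end{equation}
The next two lemmas are proved in Secs.~\ref{app:trace} and \ref{app:estimates}.

\begin{lemma}\label{lem:trace}
The roots $r_1,\dots,r_4\in\C$ of $P$ satisfy
\[
\sum_{l=1}^4r_l=3,\qquad\sum_{l=1}^4(1-r_l)^2=1-2\Theta .
\]
\end{lemma}

\begin{lemma}\label{lem:estimates}
Every triangular RE satisfies the following.
\begin{enumerate}
\item[(i)] $\sum_kT_k\tau_k\le T^2$.
\item[(ii)] If $T\le0.54$, then $\Theta>0$. If $T\le1/4$, then $\Theta>2R$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:beta}}

Suppose that $\beta>1/4$ and that the RE is spectrally stable. By Lemma~\ref{lem:P1}, no root of $P$ equals $1$ and an odd number of them exceed $1$. Since their sum is $3$,
\[
0\le r_1\le r_2\le r_3<1<r_4=1+\delta,\qquad0<\delta\le2,\qquad\sum_{l=1}^3(1-r_l)=1+\delta .
\]

\emph{Step 1: $T$ is bounded in terms of $\delta$.} The form $F_\nu$ is positive definite for large $\nu$ and nondegenerate for $\nu^2>r_4$. Hence it is positive semidefinite at $\nu=\sqrt{1+\delta}\le\sqrt3$. For this $\nu$, formula \eqref{eq:vstar} gives
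\[
T\le\frac{2(\nu-1)}{\nu+1}=\frac{2\delta}{(\nu+1)^2}.
\]
In particular, $T\le4-2\sqrt3<0.54$ and $T\le\delta/2$.

\emph{Step 2: an upper bound for $R$.} By Lemma~\ref{lem:trace} and the Cauchy--Schwarz inequality, $1-2\Theta\ge\delta^2+\frac13(1+\delta)^2$. Equivalently,
\[
\Theta\le\tfrac13(1+\delta)(1-2\delta).
\]
Step 1 and Lemma~\ref{lem:estimates}(ii) give $\Theta>0$, so $\delta<1/2$. Then $T<1/4$, and the same lemma yields
\begin{equation}\label{eq:contra}
2R<\Theta<\tfrac13(1+\delta)\le1-r_1 .
\end{equation}
Note also that $r_2>0$, since $r_1=r_2=0$ would force $1+\delta>2$.

\emph{Step 3: a lower bound for $R$.} Take $r\in[r_1,r_2]$ with $r>0$, and let $\nu=\sqrt r\in(0,1)$. Since $\beta>1/4$, the block $B_\nu(\chi)$ is positive definite. So $F_\nu^0$ is positive definite on the hyperplane $V_1=0$. By Proposition~\ref{prop:compare}, $F_\nu$ has at least five positive eigenvalues. On the other hand, $P(r)\le0$, so $\det F_\nu\ge0$ by \eqref{eq:detF}. Therefore $F_\nu$ is positive semidefinite.

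Evaluate it on $v_i=p_i+(2\mathrm i/\nu)Jp_i$. Here $\av v=0$, $\eta_k=1$, $\zeta_i=|p_i|^2$ and $F^0_\nu[v]=(r-1)T$. From \eqref{eq:split} and Lemma~\ref{lem:estimates}(i),
\[
(1-r)\av{|p|^2-|p|^4}\le3\sum_kT_k\tau_k-T^2\le2T^2 .
\]
By the Cauchy--Schwarz inequality, $\av{|p|^2-|p|^4}=\av{z^{-2}|p|^2}\ge T^2/R$. Hence $1-r\le2R$. Take $r=r_1$ if $r_1>0$, and let $r\to0$ otherwise. This gives $1-r_1\le2R$, which contradicts \eqref{eq:contra}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

By Propositions~\ref{prop:types} and \ref{prop:colunstable}, a spectrally stable RE is triangular. By Theorem~\ref{thm:beta} and Lemma~\ref{lem:masses}, it satisfies $\beta_0<\beta\le1/4$. So \eqref{eq:routh} holds.

Conversely, assume $\beta_0<1/4$, and consider the triangular RE of Theorem~\ref{thm:five} as $G\to0$. By \eqref{eq:size}, $s_k\to0$ and $z_i\to1$. Hence $p_i\to0$, $\tau_k\to0$ and $w_i\to m_i/M$. By \eqref{eq:tri} and \eqref{eq:cs}, the ratios $\ell_i/\ell_j$ tend to $1$, so $\beta\to\beta_0$. Since $T_k|\eta_k|^2\le|v_i-v_j|^2$, the last two forms in \eqref{eq:split} tend to zero. Lemma~\ref{lem:flat} then gives
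\[
P(r)\longrightarrow(r-1)^2(r^2-r+\beta_0).
\]
The limit has two simple roots in $(0,1)$, which persist as real simple roots. The other two roots of $P$ are close to $1$. Since $P(1)<0$, they are real and lie on opposite sides of $1$. So the RE is linearly stable for all small $G$. \qed

\subsection{The points $\mathrm L_4$ and $\mathrm L_5$}

\begin{corollary}\label{cor:restricted}
Consider the restricted problem with any $\kappa<0$ and mass ratio $\mu=m_2/m_1\in(0,1)$. The characteristic polynomial at $\mathrm L_4$ and $\mathrm L_5$ is $\lambda^4+\lambda^2+\Delta_3$, and $\Delta_3$ is strictly larger than its planar value $27\mu/(4(1+\mu)^2)$. In particular, these points are unstable whenever $\mu$ is at least Routh's critical mass ratio.
\end{corollary}

\begin{proof}
Fix $m_1,m_2,G$ and let $m_3\to0$. As in the proof of Theorem~\ref{thm:five}, a sequence of triangular RE converges to a non-collinear configuration. In the limit, the primaries form a rotating two-body RE, which is unique up to rotation by the concavity argument of Sec.~\ref{sec:col}. The third body is at a triangular equilibrium, and the only such equilibria are $\mathrm L_4$ and $\mathrm L_5$ \cite[Proposition~4.5]{MS17}.

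Formula \eqref{eq:Hii} below, with $w_3=0$, gives the stated polynomial. By Lemma~\ref{lem:shape}, the limit satisfies $\pi/3\le\varphi_3\le\pi/2$ and $\mu\le w_2/w_1\le1$. Since $z_3>1$, we obtain $\Delta_3\ge9z_3^2w_1w_2\sin^2\varphi_3>27\mu/(4(1+\mu)^2)$.
\end{proof}

\section{Future work}\label{sec:future}

The following questions are not answered here.
\begin{enumerate}
\item The stability obtained above is linear. Are the RE of Theorem~\ref{thm:sphere} with $m_2>m_1$ accumulated by KAM tori?
\item For $\kappa<0$ and masses satisfying \eqref{eq:routh}, do the values of $G$ for which the triangular RE is stable form an interval?
\item Which masses admit a linearly stable \emph{triangular} RE on the sphere?
\item Does Theorem~\ref{thm:main}(i) remain true for four or more bodies?
\end{enumerate}

\begin{appendices}
\section{Analytical proofs}

\subsection{Proof of Lemma~\ref{lem:shape}}\label{app:shape}

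By \eqref{eq:tri}, $s_k^3$ is proportional to $z_k$, so $s_1\le s_2\le s_3$. By \eqref{eq:cs}, there is $K>0$, independent of $k$, with
\[
\ell_k^2-w_k^2\Ar^2=\ell_k^2(1-n_k^2)=Kz_k^{8/3}.
\]
Since $\av p=0$, we also have $|p_i|^2=w_j\ell_k^2+w_k\ell_j^2-T$.

Suppose $z_i\le z_j$. Put $X=K(z_j^{8/3}-z_i^{8/3})\ge0$, $Y=|p_j|^2-|p_i|^2\ge0$ and $g=(w_i+w_j)\Ar^2$. The preceding formulas give
\[
X=(\ell_j^2-\ell_i^2)+g(w_i-w_j),\qquad Y=\ell_k^2(w_i-w_j)-w_k(\ell_j^2-\ell_i^2).
\]
Solving this linear system,
\[
w_i-w_j=\frac{Y+w_kX}{\ell_k^2+w_kg},\qquad\ell_j^2-\ell_i^2=\frac{\ell_k^2X-gY}{\ell_k^2+w_kg}.
\]
Thus $w_i\ge w_j$. The claim about the masses follows from $m_i=h^2w_i/z_i^2$. Next, since $n_i\le|p_j|$,
\[
X\ge Kz_i^{8/3}\Big(\frac{z_j^2}{z_i^2}-1\Big)=\ell_i^2(1-n_i^2)z_j^2\,Y\ge\ell_i^2Y .
\]
Hence $\ell_k^2X\ge\Ar^2Y\ge gY$, and $\ell_j\ge\ell_i$. We record the inequality $Y\ge0$ for $(i,j)=(2,3)$:
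\begin{equation}\label{eq:isos}
w_1(\ell_3^2-\ell_2^2)\le(w_2-w_3)\ell_1^2 .
\end{equation}

The largest angle is $\varphi_3$. Since $p_3$ is farthest from the origin, $t_{31}\ge\ell_2/2$ and $t_{32}\ge\ell_1/2$. If $\cos\varphi_3\le0$, then \eqref{eq:t} gives $w_1\ge1/2$ and $w_2\ge1/2$, which is impossible. So the triangle is acute. Now \eqref{eq:t} gives $t_{ij}>w_j\ell_k$, and therefore $\tau_k\ge\rho_k>T_k$.

The bounds on $s_k^3$ in \eqref{eq:size} follow from \eqref{eq:tri} and $M\le h^2\le Mz_3^2$. Finally, with $c_{33}=1$,
\[
1=\sum_{l=1}^3w_l(1-p_3\cdot p_l)=\sum_{l=1}^3\frac{w_lc_{3l}}{z_3z_l}\le\frac{\sqrt{1+s_3^2}}{z_3},
\]
which is the last bound. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

Write $v_i=\frac{1}{\sqrt2}\big(\mathsf U_i(1,-\mathrm i)+\mathsf V_i(1,\mathrm i)\big)$, and let $\mathsf p_i$ be $p_i$ regarded as a complex number. Then
\begin{gather*}
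F_\nu^0=(\nu^2+2\nu)\av{|\mathsf U|^2}+(\nu^2-2\nu)\av{|\mathsf V|^2}+\big|\av{\mathsf U}\big|^2+\big|\av{\mathsf V}\big|^2+3\sum_kT_k|\eta_k|^2,\\
\sqrt2\,\eta_k=\frac{\mathsf U_i-\mathsf U_j}{\mathsf p_i-\mathsf p_j}+\frac{\mathsf V_i-\mathsf V_j}{\bar{\mathsf p}_i-\bar{\mathsf p}_j},\qquad\sqrt2\,\zeta_i=\bar{\mathsf p}_i\mathsf U_i+\mathsf p_i\mathsf V_i .
\end{gather*}
Complete $1,\mathsf p/\sqrt T$ to a basis $1,\mathsf p/\sqrt T,N$ of $\C^3$ that is orthonormal for the weights $w$. Define the coordinates by
\[
\mathsf U=U_0+U_1\mathsf p/\sqrt T+U_2N,\qquad\mathsf V=V_0+V_1\bar{\mathsf p}/\sqrt T+V_2\bar N .
\]
With $g_k=(N_i-N_j)/(\mathsf p_i-\mathsf p_j)$, we get $\sqrt2\,\eta_k=(U_1+V_1)/\sqrt T+U_2g_k+V_2\bar g_k$. By \eqref{eq:cov}, $\sum T_kg_k=0$ and $\sum T_k|g_k|^2=1$. Setting $\chi=\sum T_kg_k^2$, it follows that
\[
2\sum_kT_k|\eta_k|^2=|U_1+V_1|^2+|U_2|^2+|V_2|^2+2\operatorname{Re}(\chi U_2\bar V_2).
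\]
This gives the block form, and $\det B_\nu(\chi)=r^2-r+\frac94(1-|\chi|^2)$. On $v^*$ we have $\eta_k=0$ and $\zeta=\mathsf p/\sqrt2$, which gives \eqref{eq:vstar}.

It remains to compute $|\chi|$. Take $(i,j,k)$ cyclic and let $e_k=(\mathsf p_i-\mathsf p_j)/\ell_k$. By \eqref{eq:cov}, the vectors with $k$-th components
\[
\sqrt{w_iw_j}\,(N_i-N_j),\qquad\sqrt{w_iw_j/T}\,(\mathsf p_i-\mathsf p_j),\qquad\sqrt{w_k}
\]
are orthonormal for the standard Hermitian product. Multiplying the $k$-th components by $\bar e_k$ gives the orthonormal vectors $(\sqrt{T_k}\,g_k)$, $(\sqrt{T_k/T})$ and $(\sqrt{w_k}\,\bar e_k)$. The second is real, so the other two span the complexification of a real plane. In real orthonormal coordinates on that plane they have the form $(a,b)$ and $e^{\mathrm i\vartheta}(-\bar b,\bar a)$. The sums of the squares of their components therefore have the same modulus, that is, $|\chi|=|\sum w_ke_k^2|$. Using \eqref{eq:cov} once more,
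\[
1-|\chi|^2=\sum_kw_iw_j|e_i^2-e_j^2|^2=4\sum_kw_iw_j\sin^2\varphi_k=\tfrac49\beta,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:masses}}\label{app:masses}

Since $\pi/3\le\varphi_3<\pi/2$, the hypothesis gives $w_1w_2\le1/27$. As $w_2\ge(1-w_1)/2$ and $w_1\ge1/3$, this forces $w_1>2/3$. Hence $\sigma:=w_2/w_1<1/12$.

We first show that $\beta\ge\frac{27}4\sum_kw_iw_j$. Put $d_k=\sin^2\varphi_k-\frac34$. Since $d_3\ge0$ and $w_2\ge w_3$,
\[
\sum_kw_iw_jd_k\ge w_1w_3(d_3+d_2+\sigma d_1).
\]
Let $c=\cos\varphi_1\ge\frac12$ and $\psi=\varphi_3-\varphi_2\in[0,\frac\pi2)$. Then
\[
d_2+d_3=c\cos\psi-\tfrac12,\qquad-d_1=c^2-\tfrac14\le\tfrac32\big(c-\tfrac12\big).
\]
By \eqref{eq:isos} and the law of sines, $\sin\varphi_1\sin\psi=\sin^2\varphi_3-\sin^2\varphi_2\le\sigma\sin^2\varphi_1$. So $\sin\psi\le\sigma$. From $\varphi_1\le\varphi_2$ we get $\varphi_1\le(\pi-\psi)/3$. The concavity of the cosine on $[0,\pi/3]$ then gives $c-\frac12\ge\psi/(2\pi)$. Hence $1-\cos\psi\le\psi\sin\psi\le2\pi\sigma(c-\frac12)$, and
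\[
d_3+d_2+\sigma d_1\ge\big(1-2\pi\sigma-\tfrac32\sigma\big)\big(c-\tfrac12\big)\ge0 .
\]

We next compare $w$ with $\hat m_i=m_i/M$. The ratios $\hat m_i/w_i$ are proportional to $z_i^{-2}$, so $\hat m_1\ge w_1$ and $\hat m_3\le w_3$. Also $\hat m\ne w$. Otherwise the $z_i$ would be equal, and so would the $w_i$ by Sec.~\ref{app:shape}, contrary to $w_1>2/3$. Therefore
\[
\sum_i\hat m_i^2-\sum_iw_i^2=\sum_i(\hat m_i-w_i)^2+2(w_1-w_2)(\hat m_1-w_1)+2(w_2-w_3)(w_3-\hat m_3)>0 .
\]
Both triples add up to $1$, so $\sum_k\hat m_i\hat m_j<\sum_kw_iw_j$. Thus $\beta_0<\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:trace}}\label{app:trace}

Split $H$ into $2\times2$ blocks $H_{ij}$ according to the bodies, using frames that are orthonormal for the kinetic metric. The operator $\Gamma$ is block diagonal, and its $i$-th block has square $-z_i^2I$.

By \eqref{eq:P}, the eigenvalues of $\mathbb L=\left(\begin{smallmatrix}0&I\\-H&-2\Gamma\end{smallmatrix}\right)$ are $0,0,\pm\mathrm i$ and $\pm\sqrt{-r_l}$. Moreover,
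\[
\tr\mathbb L^2=-2\tr H+4\tr\Gamma^2,\qquad\tr\mathbb L^4=2\tr H^2-16\tr(\Gamma^2H)+16\tr\Gamma^4 .
\]
With $\|\cdot\|$ the Frobenius norm, this gives
\begin{equation}\label{eq:power}
\begin{aligned}
1+\sum_lr_l&=\sum_k(\tr H_{kk}+4z_k^2),\\
1+\sum_lr_l^2&=\sum_k\Big((\tr H_{kk}+4z_k^2)^2-2\det H_{kk}+2\|H_{ij}\|^2\Big).
\end{aligned}
\end{equation}

\emph{Off-diagonal blocks.} Use frames tangent and normal to the geodesic through $q_i$ and $q_j$. By \eqref{eq:H} and \eqref{eq:tri}, $H_{ij}=\sqrt{w_iw_j}\,\diag(2c_k,-1)$. So $\|H_{ij}\|^2=5w_iw_j+4S_k$.

\emph{Diagonal blocks.} Let only body $k$ move, and put $f_i=(p_k-p_i)\cdot v_k$ and $f_j=(p_k-p_j)\cdot v_k$. Then $\zeta_k=w_if_i+w_jf_j$. By \eqref{eq:Hv}, $H_{kk}=-w_kI-D_k$, where $D_k$ represents the form
\[
(w_if_i+w_jf_j)^2+w_i\gamma_jf_i^2+w_j\gamma_if_j^2
\]
with respect to the metric $|v_k|^2-(p_k\cdot v_k)^2$. This metric has determinant $z_k^{-2}$, and the map $v_k\mapsto(f_i,f_j)$ has determinant $\pm\Ar$. Hence $\det D_k=\Delta_k$.

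In the dual metric, the linear form $a\cdot v_k$ has squared norm $|a|^2+z_k^2(a\cdot p_k)^2$. This equals $z_k^2-1$ for $a=p_k$, and $z_k^2\ell_j^2(1-n_j^2)$ for $a=p_k-p_i$. By \eqref{eq:cs} and $\av p=0$,
\[
\tr D_k=z_k^2-1+3z_k^2\sum_{l\ne k}w_l(1-p_k\cdot p_l)=4z_k^2-1-3w_k .
\]
Consequently,
\begin{equation}\label{eq:Hii}
\tr H_{kk}+4z_k^2=1+w_k,\qquad\det H_{kk}=\Delta_k+4w_kz_k^2-w_k-2w_k^2 .
\end{equation}

Substituting in \eqref{eq:power} and using $\sum w_k=1$, we find
\[
\sum_lr_l=3,\qquad\sum_lr_l^2=3-2\sum_k\Delta_k+8\Big(\sum_kS_k-R\Big).
\]
Finally, \eqref{eq:cov} and $z_i^{-2}=1-n_k^2-t_{ij}^2$ give
\begin{equation}\label{eq:R}
R=\sum_kw_iw_j\ell_k(z_i^2t_{ij}+z_j^2t_{ji})=\sum_kw_iw_jz_i^2z_j^2\ell_k^2(1-n_k^2-\rho_k)=\sum_kS_k(1-\tau_k).
\end{equation}
So $\sum r_l^2=3-2\Theta$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:estimates}}\label{app:estimates}

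Computing $\av{(p-p_i)\cdot(p-p_j)}$ in two ways gives $T+p_i\cdot p_j=w_k\ell_i\ell_j\cos\varphi_k$. Hence
\begin{equation}\label{eq:rho}
\rho_k=T+n_k^2-\tfrac12w_k(\ell_i^2+\ell_j^2-\ell_k^2).
\end{equation}

\emph{(i)} Since $\tau_k<1$, we have $\tau_k=\rho_k+\tau_kn_k^2\le\rho_k+n_k^2$. Now $\sum T_kn_k^2=w_1w_2w_3\Ar^2$, and Heron's formula reads $\sum_k\ell_k^2(\ell_i^2+\ell_j^2-\ell_k^2)=4\Ar^2$. So \eqref{eq:rho} gives $\sum T_k(\rho_k+n_k^2)=T^2$.

\medskip
\emph{(ii)} We first prove that
\begin{equation}\label{eq:rhobounds}
\tfrac13(1-w_1)\ell_k^2\le\rho_k\le T,\qquad k=2,3 .
\end{equation}
For these $k$ we have $n_k\le w_k\ell_1$. By \eqref{eq:rho}, the upper bound therefore follows from $\ell_i^2+\ell_j^2-\ell_k^2\ge2w_k\ell_1^2$. For $k=2$ this holds because $\ell_3\ge\ell_2$ and $w_2\le\frac12$. For $k=3$, inequality \eqref{eq:isos} gives $\ell_1^2+\ell_2^2-\ell_3^2\ge\ell_1^2(w_1-w_2+w_3)/w_1$, and
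\[
w_1-w_2+w_3-2w_1w_3=(w_1-w_2)(1-w_3)+w_3^2>0 .
\]
For the lower bound, let $\{j,k\}=\{2,3\}$ and $u=1-w_1\le\frac23$. Since $\ell_j\ge\ell_1$, we have $\ell_j\cos\varphi_1\ge\ell_k/2$. So $t_{1j}\ge u\ell_k/2$ by \eqref{eq:t}. Also $t_{1j}\le\ell_k/2$, because $|p_1|\le|p_j|$. Hence
\[
\rho_k=t_{1j}(\ell_k-t_{1j})\ge\frac u2\Big(1-\frac u2\Big)\ell_k^2\ge\frac u3\,\ell_k^2 .
\]

Now assume $T\le0.54$, and set
\[
W=\frac{z_3^2T_3+z_2^2T_2}{1-T},\qquad f(T)=(1-T)\Big(\frac{27}{4(1+T)^2}+\frac94\Big).
\]

\emph{Lower bound for $\sum\Delta_k$.} By \eqref{eq:rhobounds} and $\tau_k\ge\rho_k$, we have $\gamma_k+w_1\ge3\ell_k^{-2}+1$ for $k=2,3$. Keep only the terms of \eqref{eq:Delta} that contain $\gamma_1$. This gives
\[
\Delta_3\ge(1+\tau_1)z_3^2T_3\Big(\frac9{\ell_2^2}+3\Big)\sin^2\varphi_2,\qquad
\Delta_2\ge(1+\tau_1)z_2^2T_2\Big(\frac9{\ell_3^2}+3\Big)\sin^2\varphi_3 .
\]
By the law of sines and $\varphi_2\le\varphi_3<\pi/2$,
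\[
\Delta_2+\Delta_3\ge(1+\tau_1)(1-T)W\Lambda,\qquad\Lambda=\frac{9\sin^2\varphi_3}{\ell_3^2}+3\sin^2\varphi_2 .
\]
Since $t_{12},t_{21}<1$, we have $\ell_3<1+\rho_3\le1+T<\sqrt3$. Since $0<\cos\varphi_3\le\frac12$ and $\varphi_2\ge(\pi-\varphi_3)/2$, we have $\sin^2\varphi_3\ge\frac34$ and
\[
\sin^2\varphi_2+\sin^2\varphi_3\ge\tfrac32+\tfrac12\cos\varphi_3-\cos^2\varphi_3\ge\tfrac32 .
\]
Thus $\Lambda\ge\frac34\big(9(1+T)^{-2}-3\big)+\frac92=f(T)/(1-T)$. As $\Delta_1>0$,
\begin{equation}\label{eq:lower}
\sum_k\Delta_k\ge(1+\tau_1)f(T)W .
\end{equation}

\emph{Upper bounds for the $S_k$.} We have $T_3\ge T_2$ and $z_3\ge z_2$. Also $z_1^2\le1/(1-T)$, because $|p_1|^2\le T$. Hence $z_1^2(z_2^2T_3+z_3^2T_2)\le W$. By \eqref{eq:cs}, $S_k\le z_i^2z_j^2T_k$ and $S_k\tau_k=z_i^2z_j^2T_k\rho_k$. Using \eqref{eq:rhobounds},
\[
S_2+S_3\le W,\qquad S_2\tau_2+S_3\tau_3\le TW .
\]
Lemma~\ref{lem:shape} gives $S_1\le S_2\le S_3$, so $S_1\le W/2$. Together with \eqref{eq:R}, we get
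\begin{equation}\label{eq:upper}
\sum_kS_k\tau_k\le\big(T+\tfrac12\tau_1\big)W,\qquad R\le\tfrac32W .
\end{equation}

\emph{Conclusion.} By \eqref{eq:lower} and \eqref{eq:upper},
\[
\Theta\ge\big(f(T)-4T+\tau_1(f(T)-2)\big)W .
\]
The function $f$ is decreasing on $[0,1]$, with $f(0.54)>2.3$ and $f(1/4)>4.9$. For $T\le0.54$ this gives $\Theta>(2.3-2.16)W>0$. For $T\le1/4$ it gives $\Theta>3.9\,W>2R$. \qed

\subsection{Proof of Theorem~\ref{thm:sphere}}\label{app:sphere}

Put $\mu_*=m_1m_2$. From \eqref{eq:family} we get $z_3=O(\varepsilon^3)$, $s_{12}=\varepsilon+O(\varepsilon^3)$ and, for $j=1,2$,
\begin{equation}\label{eq:exp}
c_{j3}=\theta_j+O(\varepsilon^3),\qquad s_{j3}=1-\tfrac12\theta_j^2+O(\varepsilon^4),\qquad z_j=1-\tfrac12\theta_j^2+O(\varepsilon^4).
\end{equation}
Also $m_1\theta_1+m_2\theta_2=O(\varepsilon^3)$ and $m_1\theta_1^2+m_2\theta_2^2=\mu_*\varepsilon^2+O(\varepsilon^4)$.

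\paragraph{The eigenvalue $\alpha$.} Since $s_{23}q_1-s_{13}q_2+s_{12}q_3=0$,
\[
\mathbf n=\sqrt{\mu_*}\,\big(1+O(\varepsilon^2)\big)\Big(\frac{s_{23}}{\sqrt{m_1}},\,-\frac{s_{13}}{\sqrt{m_2}},\,\frac{s_{12}}{\sqrt{m_3}}\Big).
\]
Divide \eqref{eq:alpha} for the pair $(j,3)$ by $z_j$, and subtract the case $j=2$ from the case $j=1$:
\[
\varepsilon^3\Big(\frac1{z_1s_{13}^3}-\frac1{z_2s_{23}^3}\Big)=-\alpha\frac{\mathbf n_3}{\sqrt{m_3}}\Big(\frac{\mathbf n_1}{\sqrt{m_1}\,z_1}-\frac{\mathbf n_2}{\sqrt{m_2}\,z_2}\Big)=-\frac{\alpha\varepsilon}{m_3}\big(1+O(\varepsilon^2)\big).
\]
By \eqref{eq:exp}, the left-hand side is $2\varepsilon^3(\theta_1^2-\theta_2^2)+O(\varepsilon^7)$. Since $m_2^2-m_1^2=m_2-m_1$,
\begin{equation}\label{eq:alphaexp}
\alpha=-2m_3(m_2-m_1)\varepsilon^4+O(\varepsilon^6).
\end{equation}
In particular, $\alpha\ne0$ for small $\varepsilon>0$.

\paragraph{Reduction to a $3\times3$ matrix.} The operator $H_\perp=-\mathbf u\mathbf u^T+\alpha\mathbf n\mathbf n^T$ has eigenvalues $-1,0,\alpha$. Taking a Schur complement in \eqref{eq:P} and \eqref{eq:blocks} gives
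\begin{equation}\label{eq:schur}
(r-1)P(r)=(r+1)(r-\alpha)\det\Phi(r),
\end{equation}
where $\Phi(r)=r-H_\parallel-4rZ(r-H_\perp)^{-1}Z$. By \eqref{eq:Hcol},
\begin{equation}\label{eq:Phi}
\Phi(r)=(r-1)I-2Z^2+2L+\frac{4(Z\mathbf u)(Z\mathbf u)^T}{r+1}-\frac{4\alpha(Z\mathbf n)(Z\mathbf n)^T}{r-\alpha}.
\end{equation}
The vector $\mathbf t=(\sqrt{m_i})_i$ describes a tilt of the axis. It satisfies $L\mathbf t=0$ and $Z\mathbf t=h\mathbf u\perp\mathbf n$. Hence we have the exact identity
\begin{equation}\label{eq:tilt}
\Phi(r)\mathbf t=(r-1)\Big(I-\frac{2Z^2}{r+1}\Big)\mathbf t .
\end{equation}
Let $\Phi_{ab}$ be the entries of $\Phi$ in the orthonormal basis
\[
\mathbf e_1=(\sqrt{m_1},\sqrt{m_2},0),\qquad\mathbf e_2=(\sqrt{m_2},-\sqrt{m_1},0),\qquad\mathbf e_3=(0,0,1).
\]
Note that $\mathbf t=\mathbf e_1+\sqrt{m_3}\,\mathbf e_3$.

\paragraph{The roots near $1$.} Fix $t\in\R$ and put $r=1+\varepsilon^2t$. We have
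\[
\mathbf e_2\cdot Z\mathbf u=O(\varepsilon^2),\qquad\mathbf e_3\cdot Z\mathbf u=O(\varepsilon^6),\qquad\mathbf e_3\cdot Z\mathbf n=O(\varepsilon^4).
\]
The pairs $(1,3)$ and $(2,3)$ contribute $O(\varepsilon^4)$ to $L$, and
\[
L[\mathbf e_3]=\varepsilon^3\big(m_1\theta_1+m_2\theta_2+O(\varepsilon^3)\big)=O(\varepsilon^6).
\]
So \eqref{eq:Phi} gives
\[
\Phi_{33}=\varepsilon^2t+O(\varepsilon^6),\qquad\Phi_{23}=O(\varepsilon^4).
\]
Pairing \eqref{eq:tilt} with $\mathbf e_3$, $\mathbf e_2$ and $\mathbf e_1$ in turn, we find $\Phi_{13}=O(\varepsilon^6)$, $\Phi_{12}=O(\varepsilon^4)$ and
\[
\Phi_{11}=(r-1)\Big(1-\frac{2(m_1z_1^2+m_2z_2^2)}{r+1}\Big)+O(\varepsilon^6)=\tfrac12\varepsilon^4t(t+2\mu_*)+O(\varepsilon^6).
\]
For the remaining entry, \eqref{eq:alpha} and \eqref{eq:alphaexp} give $G/s_{12}^3=z_1z_2/h^2+O(\varepsilon^4)$. Here $h^2=1-m_1\theta_1^2-m_2\theta_2^2+O(\varepsilon^4)$. Therefore
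\begin{align*}
\Phi_{22}&=\varepsilon^2t-2(m_2z_1^2+m_1z_2^2)+\frac{2c_{12}z_1z_2}{h^2}+O(\varepsilon^4)\\
&=\varepsilon^2t+\theta_1^2+\theta_2^2-(\theta_2-\theta_1)^2+O(\varepsilon^4)=\varepsilon^2(t-2\mu_*)+O(\varepsilon^4).
\end{align*}
It follows that $\det\Phi=\frac12\varepsilon^8t^2(t^2-4\mu_*^2)+O(\varepsilon^{10})$. By \eqref{eq:schur}, for every $t\ne0$,
\[
\lim_{\varepsilon\to0}\varepsilon^{-6}P(1+\varepsilon^2t)=t(t^2-4\mu_*^2).
\]
The limit changes sign at $0$ and at $\pm2\mu_*$. By the intermediate value theorem, $P$ has three real roots of the form $1+o(\varepsilon^2)$ and $1\pm2\mu_*\varepsilon^2+o(\varepsilon^2)$.

\paragraph{The small root.} The product of the four roots is $P(0)$, so the fourth is real and equals $P(0)(1+o(1))$. By \eqref{eq:schur}, $P(0)=\alpha\det\Phi(0)$. As $\varepsilon\to0$, in the basis above,
\[
Z^2\to\diag(1,1,0),\qquad L\to\diag(0,1,0),\qquad Z\mathbf u\to\mathbf e_1,\qquad Z\mathbf n\to\mathbf e_2 .
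\]
So \eqref{eq:Phi} gives $\Phi(0)\to\diag(1,3,-1)$. The fourth root is thus $-3\alpha(1+o(1))$, and \eqref{eq:alphaexp} completes the proof. \qed

\end{appendices}

\end{document}
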